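\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pure}{{\textup{pure}}}
\newcommand{\emb}{{\textup{emb}}}
\renewcommand{\phi}{\varphi}
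\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Hom}{Hom}

\title{Indefinite forms over a fixed ring are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any class of modules over a fixed ring, each carrying a multi-additive form with values in a fixed abelian group, that is closed under orthogonal sums. We locate its positive theory in the stability hierarchy. The theory is stable if all forms vanish. Otherwise it is simple unstable if the class is indefinite, and it has the strict order property if not. In the indefinite case we show that dividing is determined by the underlying module. In particular, bilinear, sesquilinear and Hermitian forms are simple unstable over every ring. This extends Kamsma's theorem for bilinear spaces over a field and answers his question about division rings. We also determine exactly over which rings the other features of the field case survive: dividing being linear dependence, the form being total in existentially closed models, and the category having a simple independence relation.
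\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Bilinear forms are a basic source of unstable theories. Over a finite field these theories are simple \cite{CH03}. Over an infinite field, treated as a second sort, they are not simple \cite{Gra99}, although they are NSOP$_1$ if the field is algebraically closed \cite{CR16}. Kamsma \cite{Kam23} showed that simplicity returns once the field is fixed, which can be done either in a category or in positive logic. In both settings the canonical independence relation is linear independence. He asked whether positive logic can also treat sesquilinear and Hermitian spaces over a fixed field or division ring, and whether the theory is then simple \cite[Question 4.19]{Kam23}. The categorical half of his result has since been placed in a general framework \cite{KR23, KR24}. We are not aware of an answer to the question, or of corresponding results over general rings.

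The proofs in \cite{Kam23} extend a basis and then prescribe the form on it. Over a ring this method is unavailable, and most of its consequences are false. Already over $\Z$ amalgamation fails, the form on an existentially closed model can be partial, and linearly independent elements can divide. We show that simplicity survives regardless. Its source is an operation that has nothing to do with bases: in an orthogonal sum $M \perp M^- \perp M$, where $M^-$ carries the negated form, the values of the form combine as $x - y + z$.

\textbf{Main results.} Fix a ring $R$, an abelian group $P$ and $d \geq 2$. A \emph{form} on an $R$-module $M$ is a map $M^d \to P$ that is additive in each argument. Let $\C$ be a non-empty class of modules with a form, closed under orthogonal sums. We call $\C$ \emph{indefinite} if, roughly, the negative of each Gram matrix occurring in $\C$ occurs as well (Definition \ref{def:indefinite}). Every class closed under negating the form is indefinite. Let $T_\C$ be the common positive theory of $\C$ in the signature of \cite{Kam23}: the module operations, inequality, and a relation $[x_1, \ldots, x_d] = \lambda$ for each $\lambda \in P$. Adding negations of the pp-formulas of modules gives a variant $T_\C^\pure$.

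\begin{theorem}\label{thm:trichotomy}
Let $T$ be $T_\C$ or $T_\C^\pure$.
\begin{enumerate}
\item If all forms in $\C$ are zero then $T$ is stable.
\item If $\C$ is indefinite and contains a non-zero form then $T$ is simple unstable.
\item If $\C$ is not indefinite then $T$ has the strict order property and is not simple.
\end{enumerate}
\end{theorem}

For instance, a class of symmetric lattices over $\Z$ that is closed under orthogonal sums is simple unstable precisely when both positive and negative norms occur in it. In the indefinite case we also compute dividing. Write $G(a/C)$ for the group whose coset is the solution set of the pp-type of $a$ over $C$ (Definition \ref{def:groups}). Throughout, \emph{regular} means von Neumann regular.

\begin{theorem}\label{thm:dividing}
Let $\C$ be indefinite and let $T$ be $T_\C$ or $T_\C^\pure$. Then $T$ is simple, and $\tp(a/Cb)$ does not divide over $C$ iff $G(a/Cb)$ has bounded index in $G(a/C)$. If $T = T_\C^\pure$ or $R$ is regular, then $T$ is thick and this condition is equivalent to $G(a/Cb) = G(a/C)$. If $R$ is regular then it is equivalent to linear independence: $\langle aC \rangle \cap \langle bC \rangle = \langle C \rangle$.
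\end{theorem}

The criterion has the same shape as the classical description of forking in modules \cite{Gar81, PP83, Pre88}, on which it is modelled. The point is that the form creates no further dividing.

By a \emph{standard class} we mean the class of all sesquilinear, all $\eps$-Hermitian or all alternating modules over $R$ (Definition \ref{def:standard}). Over a field these include the three classes of \cite{Kam23}. We write $S$ for the ring of operators on $R$ generated by left and right multiplications, together with the involution in the Hermitian case.

\begin{theorem}\label{thm:standard}
Let $\C$ be a standard class over any ring $R$, and let $T$ be $T_\C$ or $T_\C^\pure$. Then $T$ is simple unstable. Furthermore:
\begin{enumerate}
\item non-dividing coincides with linear independence iff $R$ is regular;
\item all e.c.\ models of $T$ belong to $\C$ iff $R$ is algebraically compact as an $S$-module.
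\end{enumerate}
The condition in (ii) holds for fields and for division rings of finite dimension over their centre, but not for all division rings.
\end{theorem}

This answers Kamsma's question. The theory is always simple, with linear independence as its independence relation. However, over some division rings positive logic cannot keep the values of the form inside the ring.

Finally, we find the exact range of the categorical result \cite[Theorem 1.1]{Kam23}. Let $\C_\emb$ and $\C_\pure$ be the categories on $\C$ whose arrows are the form-preserving embeddings and pure embeddings respectively. The dual $N^*$ and pure independence are defined in section \ref{sec:preliminaries}.

\begin{theorem}\label{thm:category}
For a standard class $\C$ the following are equivalent:
\begin{enumerate}
\item $\C_\pure$ has the amalgamation property;
\item pure independence is a canonical simple unstable independence relation on $\C_\pure$;
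\item $N^*$ is pure-injective for every module $N$.
\end{enumerate}
These hold over every division ring. Over a commutative ring $R$ they hold iff $R$ is algebraically compact. The category $\C_\emb$ has the amalgamation property iff $R$ is regular and (iii) holds, and then $\C_\emb = \C_\pure$. For commutative $R$ this happens iff $R$ is regular and self-injective.
\end{theorem}

\textbf{Overview.} Section \ref{sec:preliminaries} collects background. In section \ref{sec:positive} we set up the positive theories and reduce consistency to finite computations in orthogonal sums. Section \ref{sec:independence} contains the central argument and proves Theorem \ref{thm:dividing}, and section \ref{sec:trichotomy} completes Theorem \ref{thm:trichotomy}. The standard classes are treated in section \ref{sec:sesquilinear}. In section \ref{sec:comparison} we compare with other approaches and say what remains open.

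\section{Preliminaries}\label{sec:preliminaries}
Rings are associative with $1 \neq 0$, and modules are left modules. Lowercase letters may denote tuples, possibly infinite ones, and juxtaposition denotes union or concatenation. The submodule generated by $A$ is $\langle A \rangle$.

\subsection{Modules}
The material here can be found in \cite{Pre88, Pre09}. A \emph{pp-formula} is an existentially quantified finite system of homogeneous $R$-linear equations. For us a pp-formula never mentions the form. Such formulas define subgroups, are preserved by linear maps, and are evaluated componentwise in direct sums. An embedding is \emph{pure} if it also reflects pp-formulas. A module is \emph{pure-injective} if maps into it extend along pure embeddings.

\begin{fact}\label{fact:modules}
\leavevmode
\begin{enumerate}
\item Pure embeddings are closed under composition, pushouts and directed colimits. Over a commutative ring they are preserved by tensoring.
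\item A module is pure-injective iff it is \emph{algebraically compact}: every finitely solvable system of linear equations with constants from the module is solvable in it.
\item The following are equivalent: $R$ is regular, i.e.\ $r \in rRr$ for all $r$; every principal left ideal is a direct summand of $R$; every embedding of modules is pure; every pp-formula is equivalent in all modules to a finite system of linear equations.
\end{enumerate}
\end{fact}

\subsection{Forms}
A \emph{formed module} is a module with a form $[\cdot, \ldots, \cdot]$. No compatibility with the action of $R$ is required. The \emph{orthogonal sum} $M \perp N$ is $M \oplus N$ with the form
\[
[(x_1, y_1), \ldots, (x_d, y_d)] = [x_1, \ldots, x_d] + [y_1, \ldots, y_d].
\]
We put $M^+ = M$ and write $M^-$ for $M$ with the negated form. For an $n$-tuple $a$ we let $\Gram(a) \in P^{n^d}$ be the array of all values $[a_{i_1}, \ldots, a_{i_d}]$. From now on $\C$ is a non-empty class of formed modules that is closed under $\perp$.

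\begin{definition}\label{def:indefinite}
For a pp-formula $\phi(x)$ put
\[
\Gamma_\phi = \{ \Gram(a) : M \in \C,\ a \in M,\ M \models \phi(a) \}.
\]
This is a monoid under addition. We call $\C$ \emph{indefinite} if every $\Gamma_\phi$ is a group.
\end{definition}

\begin{example}\label{ex:indefinite}
\leavevmode
\begin{enumerate}
\item The class $\C$ is indefinite if it is closed under $M \mapsto M^-$, if $P$ is a torsion group, or if $d$ is odd. In the last case $\Gram(-a) = -\Gram(a)$.
\item Let $\C$ consist of finitely generated free $\Z$-modules with symmetric $\Z$-valued forms, not all zero. If the non-zero norms all have the same sign then $\Gamma_{x=x}$ is not a group. If both signs occur then some member of $\C$ contains a hyperbolic plane over $\Q$, so every rational symmetric bilinear space of finite dimension embeds in some member of $\C$ tensored with $\Q$. Hence each $M \in \C$ has a linear map $h$ to a member of $\C$ that multiplies the form by $-m$ for some $m \geq 1$. The tuple $(h(a), a, \ldots, a)$, with $m-1$ copies of $a$, then shows that $\C$ is indefinite.
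\end{enumerate}
\end{example}

\begin{definition}\label{def:standard}
Let $\sigma$ be an anti-automorphism of $R$, and let $d = 2$ and $P = R$. A \emph{pairing} of modules is a biadditive map $\beta: X \times Y \to R$ with $\beta(rx, sy) = r\beta(x,y)\sigma(s)$. The \emph{standard classes} are the following:
\begin{itemize}
\item all \emph{sesquilinear} modules, i.e.\ those whose form is a pairing;
\item if $\sigma^2 = \mathrm{id}$ and $\eps = \pm 1$, all \emph{$\eps$-Hermitian} modules, i.e.\ the sesquilinear ones with $[y,x] = \eps\sigma([x,y])$;
\item if $R$ is commutative and $\sigma = \mathrm{id}$, all \emph{alternating} modules, i.e.\ the sesquilinear ones with $[x,x] = 0$.
\end{itemize}
\end{definition}

Set $\eps = 0$ in the first case and $\eps = -1$ in the third. Any pairing $\beta: X \times Y \to R$ then makes $X \oplus Y$ into a member $H(\beta)$ of the class, by
\[
[(x,y),(x',y')] = \beta(x,y') + \eps\sigma(\beta(x',y)).
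\]
The \emph{dual} $N^*$ is the module of additive maps $g: N \to R$ with $g(sy) = g(y)\sigma(s)$, where $(rg)(y) = rg(y)$. So pairings $X \times N \to R$ correspond to linear maps $X \to N^*$.

\subsection{Abstract Elementary Categories}
An \emph{AECat} is an accessible category with directed colimits in which all arrows are monomorphisms. As in \cite[section 2]{KR24}, an independence relation is a class of commuting squares. It is \emph{simple} if it is accessible and satisfies invariance, monotonicity, transitivity, symmetry, union, existence, base monotonicity and $3$-amalgamation. It is \emph{stable} if it also satisfies uniqueness. We recall the last four properties where we use them.

A square of pure embeddings $C \to A, B \to M$ is \emph{purely independent} if the map from the pushout $A \oplus_C B$ to $M$ is a pure embedding. Over a regular ring this just says $A \cap B = C$.

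\begin{fact}\label{fact:aecats}
\leavevmode
\begin{enumerate}
\item Pure independence is a stable independence relation on modules with pure embeddings \cite{LPRV20}, \cite[Lemma 4.22]{Maz20}.
\item The preimage of a stable independence relation, under a functor of AECats that preserves directed colimits, is accessible and satisfies invariance, monotonicity, transitivity, symmetry and union \cite[section 3]{KR24}.
\item An AECat has at most one simple independence relation \cite[section 2]{KR24}.
\end{enumerate}
\end{fact}

\subsection{Positive logic}
We follow \cite{Kam23, Kam25}. Formulas are positive existential and theories are h-inductive. A model is \emph{existentially closed} (e.c.) if every homomorphism from it to a model is an immersion, i.e.\ reflects formulas. Equivalently, whenever a formula $\psi$ fails of a tuple, that tuple satisfies an \emph{obstruction} of $\psi$: a formula inconsistent with $\psi$ modulo the theory. Hence types of tuples in e.c.\ models are maximal consistent sets of formulas. A theory with the joint embedding property has a saturated and homogeneous e.c.\ monster model $\MM$. Tuples and parameter sets are small, and \emph{bounded} means small. We write $a \equiv_C b$ for equality of types over $C$.

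\begin{fact}[{\cite{BY03a}, \cite[chapter 4]{Kam25}}]\label{fact:extraction}
Given $C$ and a sufficiently long sequence $(a_i)$ of tuples of a fixed length, there is a $C$-indiscernible sequence each of whose finite increasing subsequences has the same type over $C$ as some increasing subsequence of $(a_i)$. An infinite indiscernible sequence can be extended to any larger small index order.
\end{fact}

A type $p(x,b) = \tp(a/Cb)$ \emph{divides} over $C$ if $\bigcup_i p(x,b_i)$ is inconsistent for some infinite $C$-indiscernible sequence $(b_i)$ with $b_i \equiv_C b$. A theory is \emph{simple} if there is $\mu$ such that every $\tp(a/B)$ with $a$ finite does not divide over some $B_0 \subseteq B$ with $|B_0| \leq \mu$. It is \emph{stable} if for some infinite $\mu$ there are at most $\mu$ types of finite tuples over any set of size $\mu$. We say that it has the \emph{strict order property} if some formula defines a strict partial order on tuples in $\MM$ with an infinite chain. It is \emph{thick} if being an indiscernible sequence is type-definable. In a thick simple theory non-dividing has all the usual properties, including extension and the independence theorem \cite{BY03b}, \cite[chapter 5]{Kam25}.

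\section{Forms in positive logic}\label{sec:positive}
\begin{definition}
The signature $\L$ consists of the signature of $R$-modules, a symbol $\neq$, and a relation symbol $[x_1, \ldots, x_d] = \lambda$ for each $\lambda \in P$. The signature $\L^\pure$ also has a relation symbol for $\neg\phi$, for every pp-formula $\phi$. The common h-inductive theories of $\C$ in these signatures are $T_\C$ and $T_\C^\pure$. We write $T$ for either one.
\end{definition}

Models of $T$ are modules in which the symbols $\neq$ and $\neg\phi$ have their intended meaning, as this is expressed by h-inductive sentences. The form may be partial. The inclusions into $M \perp N$ are homomorphisms, so any two formulas that are realised in members of $\C$ are realised in a single member. It follows that $T$ has the joint embedding property, and we fix a monster model $\MM$.

\begin{definition}
A \emph{basic formula} is one of the form $\exists z(\phi(x,z) \wedge \delta(x,z))$, where $\phi$ is a finite system of homogeneous linear equations and $\delta$ is a conjunction of relation symbols applied to variables. The conjuncts $[v_1, \ldots, v_d] = \lambda$ of $\delta$ are its \emph{value conditions}. The others are its \emph{negative conditions}.
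\end{definition}

Basic formulas are closed under conjunction, up to equivalence. Every formula is equivalent to a finite disjunction of basic ones, since terms can be named by new variables. So a type is implied by its basic formulas, and obstructions can be taken to be basic. We will use the following rules constantly. In a sum $M_1^{\eps_1} \perp \ldots \perp M_k^{\eps_k}$ with $\eps_j = \pm 1$:
\begin{itemize}
\item a linear equation holds iff it holds in every component;
\item a negative condition holds iff it holds in some component;
\item a value of the form is the signed sum of its values in the components.
\end{itemize}
Let $\C^\pm$ be the class of all such sums with $M_1, \ldots, M_k \in \C$.

\begin{lemma}\label{lem:consistency}
A small set of formulas without parameters is realised in $\MM$ iff each finite subset is realised in a member of $\C$. If $\C$ is indefinite then $\C$ may be replaced by $\C^\pm$ here.
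\end{lemma}
\begin{proof}
If a formula $\psi$ is realised in no member of $\C$ then $\neg\exists x\, \psi(x)$ belongs to $T$. The converse follows from compactness.

For the second claim, let $\phi \wedge \delta$ be the quantifier-free part of a basic formula, realised in a member of $\C^\pm$. Consider a summand $M^-$, and let $a$ be the component of the realisation in it. By indefiniteness there are $N \in \C$ and $b \in N$ with $N \models \phi(b)$ and $\Gram(b) = -\Gram(a)$. Replace $M^-$ by $M \perp N \perp N$ and $a$ by $(a,b,b)$. The new component satisfies $\phi$, has Gram array $-\Gram(a)$, and satisfies every negative condition that $a$ did. Doing this for each negated summand gives a realisation in a member of $\C$.
\end{proof}

The signature only lets us say that a value equals a named constant. The next lemma lets us compare unnamed values. It extends the definability of $[x,y] = [x',y']$ in \cite[Proposition 4.14]{Kam23}.

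\begin{lemma}\label{lem:equations}
Let $E(x)$ be a finite system of equations $\sum_k \pm [t_k(x)] = \lambda$, where each $t_k$ is a $d$-tuple of terms. There is a formula $E^\sharp(x)$ such that for every formed module $M$ and $a \in M$:
\begin{enumerate}
\item if $M \models E^\sharp(a)$ then $E(a)$ holds;
\item if $E(a)$ holds then $E^\sharp(a)$ holds in a finite sum $M \perp \ldots \perp M$, with $a$ placed in the first summand.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one equation. Signs can be absorbed in the terms, so let it be $[t_1] + \ldots + [t_m] = \lambda$. Take new $d$-tuples of variables $y_1, \ldots, y_m$ and consider the $m+1$ blocks $(t_1 \ldots t_m), y_1, \ldots, y_m$. Let $E^\sharp$ say that there are $y_1, \ldots, y_m$ such that:
\begin{itemize}
\item the form is $0$ on each $d$-tuple of entries of these blocks that are not all taken from one block;
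\item $[t_{k,1} - y_{k,1},\, t_{k,2} + y_{k,2}, \ldots, t_{k,d} + y_{k,d}] = 0$ for each $k$;
\item $[y_1 + \ldots + y_m] = \lambda$.
\end{itemize}
Given the first clause, the second says $[t_k] = [y_k]$ and the third says $\sum_k [y_k] = \lambda$. This proves (i). For (ii) let $y_k$ be the copy of $t_k(a)$ in summand $k+1$.
\end{proof}

\section{The independence relation}\label{sec:independence}
Throughout this section $\C$ is indefinite and we work in $\MM$.

\begin{definition}\label{def:groups}
Let $\pp(a/C)$ be the set of pp-formulas with parameters from $C$ that hold of $a$, and let $\pp(a) = \pp(a/\emptyset)$. Put
\[
G(a/C) = \{ u : \MM \models \phi(u,0) \text{ for all } \phi(x,c) \in \pp(a/C) \}.
\]
\end{definition}

This is a group defined without parameters, so it is invariant under all automorphisms of $\MM$. The set of realisations of $\pp(a/C)$ is $a + G(a/C)$.

\begin{lemma}\label{lem:symmetry}
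We have $G(a/C)/G(a/Cb) \cong G(b/C)/G(b/Ca)$.
\end{lemma}
\begin{proof}
Let $K = G(ab/C)$, a subgroup of $G(a/C) \times G(b/C)$. If $\phi(x,y,c) \in \pp(ab/C)$ then $\exists y\, \phi(x,y,c) \in \pp(a/C)$. So by saturation $K$ projects onto $G(a/C)$, and likewise onto $G(b/C)$. Also $(u,0) \in K$ iff $u \in G(a/Cb)$, and $(0,v) \in K$ iff $v \in G(b/Ca)$. Both quotients are therefore isomorphic to $K/(G(a/Cb) \times G(b/Ca))$.
\end{proof}

The next lemma writes a constant tuple as a signed sum of increasing ones.

\begin{lemma}\label{lem:signs}
For each $n \geq 1$ there are a finite set $J$, signs $\eps_j = \pm 1$ and strictly increasing maps $t_j: \{1, \ldots, n\} \to \{-n, \ldots, n\}$, for $j \in J$, with the following property. For any elements $g_{-n}, \ldots, g_n$ of an abelian group and any $1 \leq k \leq n$,
\[
\sum_{j \in J} \eps_j g_{t_j(k)} = g_0.
\]
In particular $\sum_j \eps_j = 1$.
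\end{lemma}
\begin{proof}
Call $k-n-1$ the \emph{low} value and $k$ the \emph{high} value at position $k$. For $1 \leq m \leq n$ take, with sign $+1$, the map that is low at $k < m$, zero at $m$ and high at $k > m$. For $1 \leq m < n$ take, with sign $-1$, the map that is low at $k \leq m$ and high at $k > m$. At position $k$ the low value occurs $n-k$ times with each sign and the high value occurs $k-1$ times with each sign. Only $g_0$ remains.
\end{proof}

We come to the key step. Along an indiscernible sequence, realisations of a pp-type can be corrected to realisations of the full type, while keeping control of their differences.

\begin{proposition}\label{prop:correction}
Let $(b_i)_{i \in I}$ be an infinite indiscernible sequence with $b_i \equiv b$, and let $\Theta(x)$ be a set of basic formulas without parameters. Suppose that $a_i b_i \models \pp(ab)$ for all $i$, and $a_{i'} - a_i \models \Theta$ for all $i < i'$. Then there are $(a'_i)_{i \in I}$ with $a'_i b_i \equiv ab$ for all $i$, and $a'_{i'} - a'_i \models \Theta$ for all $i < i'$.
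\end{proposition}
\begin{proof}
Let $p = \tp(ab)$ and $q = \tp((b_i)_{i \in I})$. By maximality of types and homogeneity it suffices to show that
\[
q((y_i)_{i \in I}) \cup \bigcup_i p(x_i, y_i) \cup \bigcup_{i < i'} \Theta(x_{i'} - x_i)
\]
is consistent. Fix a finite part of this set, involving $n$ indices that we rename $1, \ldots, n$, and discard the coordinates that it does not mention. Write $\xi_k = (x_k, y_k)$, and let $\tau(\xi_1, \ldots, \xi_n)$ be the tuple of terms listing all $y_k$ and all $x_l - x_k$ for $k < l$. The finite part follows from a formula
\begin{equation}\label{eq:goal}
\chi(\tau(\xi_1, \ldots, \xi_n)) \wedge \bigwedge_{k=1}^n \psi(\xi_k),
\end{equation}
where $\psi \in p$ is basic, and $\chi$ is a basic formula that holds of $\tau(a_{i_1}b_{i_1}, \ldots, a_{i_n}b_{i_n})$ whenever $i_1 < \ldots < i_n$. Write $\psi$ as $\exists z(\phi \wedge \delta)$ and $\chi$ as $\exists z'(\phi' \wedge \delta')$.

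Pick $2n+1$ indices in $I$, rename them $-n, \ldots, n$ in order, and put $w_i = (a_i, b_i)$. As $b_0 \equiv b$, there is $v = (a^\circ, b_0)$ realising $p$. Let $J$, $\eps_j$ and $t_j$ be as in Lemma \ref{lem:signs}. We can find witnesses $c$, $c_i$ and $e_j$ such that:
\begin{enumerate}[label=(\alph*)]
\item $(\phi \wedge \delta)(v, c)$ holds;
\item $\phi(w_i, c_i)$ holds for $-n \leq i \leq n$, because $\exists z\, \phi \in \pp(ab)$;
\item $(\phi' \wedge \delta')(\tau(w_{t_j(1)}, \ldots, w_{t_j(n)}), e_j)$ holds for $j \in J$.
\end{enumerate}
These conditions form a single formula. By Lemma \ref{lem:consistency} we may therefore assume that they hold in some $M \in \C$, where $v$ and $w_0$ still have the same $y$-part $b_0$. Thus
\[
\tau(w_0, \ldots, w_0) = \tau(v, \ldots, v) = (b_0, \ldots, b_0, 0, \ldots, 0).
\]
Call this tuple $u$, and put $e = \sum_j \eps_j e_j$. Taking the signed sum of the linear equations in (c), Lemma \ref{lem:signs} gives $\phi'(u, e)$.

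Let $N \in \C^\pm$ be the orthogonal sum of the $M^{\eps_j}$ for $j \in J$, followed by $M^- \perp M$. In $N$ define
\[
w'_k = \big((w_{t_j(k)})_{j},\, w_0,\, v\big), \qquad
c'_k = \big((c_{t_j(k)})_{j},\, c_0,\, c\big), \qquad
e' = \big((e_j)_{j},\, e,\, e\big).
\]
We check that $w'_1, \ldots, w'_n$ realise \eqref{eq:goal}.

The pair $(w'_k, c'_k)$ satisfies $\phi$ in every component, and the negative conditions of $\delta$ in the last component. By Lemma \ref{lem:signs} its Gram array is
\[
\sum_j \eps_j \Gram(w_{t_j(k)}, c_{t_j(k)}) - \Gram(w_0, c_0) + \Gram(v, c) = \Gram(v, c).
\]
So it also satisfies the value conditions of $\delta$, and $\psi(w'_k)$ holds.

The components of $(\tau(w'_1, \ldots, w'_n), e')$ are the tuples in (c), followed by $(u,e)$ twice. So $\phi'$ holds in every component, and the negative conditions of $\delta'$ hold in those indexed by $J$. In a value condition of $\delta'$ with value $\lambda$, the last two components cancel and the others contribute $\sum_j \eps_j \lambda = \lambda$. Hence $\chi(\tau(w'_1, \ldots, w'_n))$ holds. By Lemma \ref{lem:consistency} we are done.
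\end{proof}

\begin{proposition}\label{prop:criterion}
The type $\tp(a/Cb)$ does not divide over $C$ iff $G(a/Cb)$ has bounded index in $G(a/C)$.
\end{proposition}
\begin{proof}
Suppose that the index is bounded. We may assume that $b$ includes an enumeration of $C$. Let $(b_i)$ be $C$-indiscernible with $b_i \equiv_C b$, and extend it so that its cardinality exceeds the index. The set $X_i = \{ x : x b_i \models \pp(ab) \}$ is the image of $a + G(a/Cb)$ under an automorphism over $C$. It is thus a coset of $G(a/Cb)$ inside $a + G(a/C)$. So two of the $X_i$ coincide, and by indiscernibility they all do. Take all $a_i$ equal to one element of this coset, and apply Proposition \ref{prop:correction} with $\Theta = \{x = 0\}$. We obtain a single $a'$ with $a' b_i \equiv ab$ for all $i$. Hence $\tp(a/Cb)$ does not divide over $C$.

Now suppose that the index is unbounded. By Lemma \ref{lem:symmetry} so is the index of $G(b/Ca)$ in $G(b/C)$. Fact \ref{fact:extraction} then gives an arbitrarily long $C$-indiscernible sequence $(b_i)$ in $b + G(b/C)$ whose terms are pairwise incongruent modulo $G(b/Ca)$. Among the pp-formulas defining $G(b/Ca)$ choose $\eta$ that fails of $b_1 - b_0$, and choose a basic obstruction $\theta$ of $\eta$ that holds of $b_1 - b_0$. Then $\theta(b_{i'} - b_i)$ holds for all $i < i'$.

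Let $c$ enumerate $C$. Apply Proposition \ref{prop:correction} to the constant sequence with value $c$, with the $b_i$ in the role of the $a_i$ and with $\Theta = \{\theta\}$. This gives $b'_i \equiv_C b$ with $\theta(b'_{i'} - b'_i)$ for $i < i'$. By Fact \ref{fact:extraction} we may take $(b'_i)$ to be $C$-indiscernible. If both $a' b'_0$ and $a' b'_1$ realised $\pp(ab/C)$ for some $a'$, then $b'_1 - b'_0$ would lie in $G(b/Ca)$, contradicting the choice of $\theta$. So $\tp(a/Cb)$ divides over $C$.
\end{proof}

We say that $T$ \emph{has pp-negations} if the negation of each pp-formula is equivalent modulo $T$ to a formula. This holds for $T_\C^\pure$ by definition. It holds for $T_\C$ when $R$ is regular, by Fact \ref{fact:modules}(iii).

\begin{proposition}\label{prop:thick}
If $T$ has pp-negations then it is thick.
\end{proposition}
\begin{proof}
Let $\Omega(x,x')$ consist of the following formulas $\omega_\phi$, one for each finite system of linear equations $\phi(x,z)$:
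\begin{multline*}
\big(\neg\exists z\, \phi(x,z) \wedge \neg\exists z\, \phi(x',z)\big) \vee {}\\
\exists z z' \big(\phi(x,z) \wedge \phi(x',z') \wedge (\Gram(x,z) = \Gram(x',z'))^\sharp\big).
\end{multline*}
It suffices to consider finite tuples $x$.

First we show that $\Omega(a,a')$ implies $a \equiv a'$. Let $\psi = \exists z(\phi \wedge \delta)$ and $\chi = \exists z'(\phi' \wedge \delta')$ be basic formulas that hold of $a$ and $a'$, with witnesses $c$ and $e$ respectively. From $\omega_{\phi'}$ we get $e_1$ with $\phi'(a,e_1)$. From $\omega_\phi$ we get $c_1$ and $c'_1$ with $\phi(a,c_1)$, $\phi(a',c'_1)$ and $(\Gram(a,c_1) = \Gram(a',c'_1))^\sharp$. We may assume that all this holds in some $M \in \C$. In $M \perp M^- \perp M$ the tuple $(a',a,a)$ satisfies $\psi$ with witness $(c'_1,c_1,c)$, and it satisfies $\chi$ with witness $(e,e_1,e_1)$. So $\tp(a) \cup \tp(a')$ is consistent, and $a \equiv a'$ by maximality.

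Next we show that $\Omega(a_0,a_1)$ holds for any indiscernible sequence $(a_i)_{i<\omega}$. Suppose that $\omega_\phi(a_0,a_1)$ fails. Then its first disjunct fails, so there are $c_i$ with $\phi(a_i,c_i)$. Also some basic obstruction $\chi$ of $\omega_\phi$ holds of $(a_0,a_1)$, and hence of $(a_0,a_2)$ and $(a_1,a_2)$. Again assume that this takes place in $M \in \C$. In $M \perp M^- \perp M$ the pair $v = (a_0,a_0,a_1)$, $v' = (a_1,a_2,a_2)$ satisfies $\chi$, since each of its three components does. Together with their witnesses $(c_0,c_0,c_1)$ and $(c_1,c_2,c_2)$ for $\phi$, both $v$ and $v'$ have Gram array $\Gram(a_1,c_1)$. By Lemma \ref{lem:equations}, $\chi \wedge \omega_\phi$ is realised in a member of $\C^\pm$. This contradicts Lemma \ref{lem:consistency}.

It follows that $(a_i)_{i<\omega}$ is indiscernible iff $\Omega(a_{i_1} \ldots a_{i_n},\, a_{j_1} \ldots a_{j_n})$ holds whenever $i_1 < \ldots < i_n < j_1 < \ldots < j_n$.
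\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:dividing}]
Let $\C$ be indefinite and let $T$ be $T_\C$ or $T_\C^\pure$. Then $T$ is simple, and $\tp(a/Cb)$ does not divide over $C$ iff $G(a/Cb)$ has bounded index in $G(a/C)$. If $T = T_\C^\pure$ or $R$ is regular, then $T$ is thick and this condition is equivalent to $G(a/Cb) = G(a/C)$. If $R$ is regular then it is equivalent to linear independence: $\langle aC \rangle \cap \langle bC \rangle = \langle C \rangle$.
\end{repeated-theorem}
\begin{proof}
The criterion is Proposition \ref{prop:criterion}. For finite $a$ and any $B$, the group $G(a/B)$ is defined by at most $|R| + \aleph_0$ formulas $\phi(x,0)$. Choosing parameters for each of them gives $B_0 \subseteq B$ with $|B_0| \leq |R| + \aleph_0$ and $G(a/B_0) = G(a/B)$. So $T$ is simple.

Assume that $T$ has pp-negations. Then it is thick by Proposition \ref{prop:thick}. Suppose that some $u \in G(a/C)$ fails a pp-formula $\eta$ from the definition of $G(a/Cb)$. Any finite part of ``$x \in G(a/C)$ and $\neg\eta(x)$'' is realised in some $M \in \C$. The copies of such a realisation in the summands of $M \perp \ldots \perp M$ have pairwise differences that fail $\eta$. By Lemma \ref{lem:consistency} the index is unbounded. So bounded index means equality.

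Finally let $R$ be regular. Let $I_X$ be the set of finitely supported rows $r$ over $R$ with $r \cdot a \in \langle X \rangle$. Linear independence says that $I_C = I_{Cb}$. By Fact \ref{fact:modules}(iii), $G(a/X)$ is defined by the equations $r \cdot x = 0$ for $r \in I_X$. So linear independence implies $G(a/Cb) = G(a/C)$. Conversely, suppose that $r \in I_{Cb} \setminus I_C$, and let $s_1, \ldots, s_m \in I_C$. As $\langle C \rangle$ is pure in $\MM$, there is a tuple $c$ in $\langle C \rangle$ with $s_k \cdot c = s_k \cdot a$ for all $k$. Then $a - c$ satisfies $s_k \cdot x = 0$ for all $k$, and $r \cdot x \neq 0$. By saturation $G(a/Cb) \neq G(a/C)$.
\end{proof}

\begin{remark}
Additivity of the form was not used in Proposition \ref{prop:criterion} or in deducing simplicity. Both hold for arbitrary maps $M^d \to P$ that vanish at $0$, such as quadratic forms, and also for families of such maps.
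\end{remark}

\section{The trichotomy}\label{sec:trichotomy}
We no longer assume that $\C$ is indefinite.

\begin{proposition}\label{prop:sop}
If $\C$ is not indefinite then $T$ has the strict order property and is not simple.
\end{proposition}
\begin{proof}
Choose $\phi$ and $g \in \Gamma_\phi$ with $-g \notin \Gamma_\phi$. The set $\Delta = g + \Gamma_\phi$ is closed under addition and does not contain $0$. Let $x \prec y$ be the formula
\[
\exists z \big( \phi(z) \wedge (\Gram(y) - \Gram(x) - \Gram(z) = g)^\sharp \big).
\]
By Lemma \ref{lem:equations}, if $a \prec b$ in $M \in \C$ then $\Gram(b) - \Gram(a) \in \Delta$. Conversely, if $\Gram(b) - \Gram(a) \in \Delta$ then $a \prec b$ holds in $M \perp N$ for some $N \in \C$.

By Lemma \ref{lem:consistency}, $\prec$ is irreflexive on $\MM$. Suppose that $a \prec b \prec c$ in $\MM$ but not $a \prec c$, and let $\theta(a,c)$ hold for an obstruction $\theta$ of $\prec$. Realise this configuration in some $M \in \C$. There $\Gram(c) - \Gram(a) \in \Delta$, so $a \prec c$ and $\theta(a,c)$ both hold in some $M \perp N \in \C$, which is impossible. So $\prec$ is transitive. For each $n$ some member of $\C$ contains tuples with Gram arrays $0, g, 2g, \ldots, ng$. These form a chain in a larger member of $\C$. By compactness $\MM$ contains arbitrarily long chains.

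To see that $T$ is not simple, let $\mu$ be an infinite cardinal. By Fact \ref{fact:extraction} there is a $\prec$-increasing indiscernible sequence indexed by $\mu^+ + 1 + (\mu^+)^*$, where $*$ reverses the order. Let $a$ be its middle term and let $B$ be the set of entries of all other terms. Any $B_0 \subseteq B$ of size at most $\mu$ consists of entries of terms indexed by the initial segment $\beta$ and the final segment $\beta^*$, for some $\beta < \mu^+$. Let $J$ be the set of remaining indices, omitting the middle one. Extend the sequence by inserting $\omega$ consecutive copies of $J$ just before $\beta^*$. Let $b_n$ list the terms indexed by $\beta$, the $n$-th copy of $J$, and $\beta^*$, where the $0$-th copy is $J$ itself. Then $(b_n)$ is $B_0$-indiscernible and $b_0$ enumerates $B$. The type $\tp(a/B)$ places $x$ strictly between the first and the last term indexed by $J$. No tuple lies in two such intervals from different copies of $J$. So $\tp(a/B)$ divides over $B_0$.
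\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:trichotomy}]
Let $T$ be $T_\C$ or $T_\C^\pure$.
\begin{enumerate}
\item If all forms in $\C$ are zero then $T$ is stable.
\item If $\C$ is indefinite and contains a non-zero form then $T$ is simple unstable.
\item If $\C$ is not indefinite then $T$ has the strict order property and is not simple.
\end{enumerate}
\end{repeated-theorem}
\begin{proof}
\underline{(i)} Suppose that $\pp(a/B) = \pp(a'/B)$, and that basic formulas $\psi(a,b)$ and $\chi(a',b)$ hold with $b \in B$. The linear part of each is then solvable for both $ab$ and $a'b$. Realise this situation in $M \in \C$. As the form is zero, $((a,a'),(b,b))$ satisfies $\psi \wedge \chi$ in $M \perp M$. By maximality $a \equiv_B a'$. Now $\pp(a/B)$ is determined by choosing, for each pp-formula $\phi(x,y)$, one $b \in B$ with $\phi(a,b)$ if there is any. So for $\mu = 2^{|R| + \aleph_0}$ there are at most $\mu$ types over a set of size $\mu$.

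\underline{(ii)} Simplicity is part of Theorem \ref{thm:dividing}. Let $[a,b] = \lambda \neq 0$ in $M \in \C$, where $b$ is a $(d-1)$-tuple, and let $a_i b_i$ be the copy of $ab$ in the $i$-th summand of $M \perp \ldots \perp M$. Then $[\sum_{i \in X} a_i, b_j]$ equals $\lambda$ if $j \in X$ and $0$ otherwise. By Lemma \ref{lem:consistency} there are $2^\mu$ types over a set of size $\mu$, for every infinite $\mu$.

\underline{(iii)} This is Proposition \ref{prop:sop}.
\end{proof}

\section{Sesquilinear modules}\label{sec:sesquilinear}
In this section $\C$ is a standard class. It is closed under $M \mapsto M^-$, so it is indefinite.

\subsection{The positive theory}
\begin{proposition}\label{prop:not-regular}
If $R$ is not regular then there are $a, b \in \MM$ with $\langle a \rangle \cap \langle b \rangle = 0$ such that $\tp(a/b)$ divides over $\emptyset$.
\end{proposition}
\begin{proof}
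Take $r \notin rRr$ and let $A = \{s : rs = 0\}$. We first find $r' \in R$ and a formula $\theta(x)$ such that, writing $L = \{s : sr' = 0\}$:
\begin{enumerate}[label=(\alph*)]
\item $\theta(x)$ is an obstruction of $\exists x'(x = r'x')$;
\item $\theta(x)$ is consistent with $\{sx = 0 : s \in L\}$;
\item if $\theta(a)$ holds in $M$ then $\theta((a,y))$ holds in $M \perp N$ for every $y \in N$.
\end{enumerate}
In both cases below $\theta$ has one witness $w$, and (c) is witnessed by $(w,0)$.

Suppose that for some finite $F \subseteq A$ there is no $t \in R$ with $rt = r$ and $tF = 0$. Let $r' = r$ and let $\theta(x)$ be $\exists w(\sigma^{-1}(F)w = 0 \wedge [x,w] = r)$. If $\theta(rx')$ held in a member of $\C$ then $[x',w]$ would be such a $t$, which proves (a). For (b) use $H(\beta)$, where $\beta: R/L \times R/R\sigma^{-1}(F) \to R$ is given by $\beta(p,q) = pr\sigma(q)$. Take $x$ and $w$ to be the two classes of $1$.

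Suppose instead that there is such a $t$ for every finite $F \subseteq A$. Let $r' = \sigma^{-1}(r)$ and let $\theta(x)$ be $\exists w([rw,x] = r)$. From $\theta(r'x')$ we would get $r[w,x']r = r$, which proves (a). For (b) let $F' \subseteq L$ be finite. Then $\sigma(F') \subseteq A$, so there is $t$ with $rt = r$ and $t\sigma(F') = 0$. Define $\beta: R \times R/RF' \to R$ by $\beta(p,q) = pt\sigma(q)$. In $H(\beta)$ the class of $1$ in $R/RF'$ satisfies $\theta(x)$ and $F'x = 0$.

Now let $a \in \MM$ be as in (b). Adding an orthogonal copy of $R$ with the zero form shows, by Lemma \ref{lem:consistency}, that there is $z \in \MM$ with $sz \notin \langle a \rangle$ for all $s \neq 0$. Put $b = a + r'z$. If $sb \in \langle a \rangle$ then $sr' = 0$, so $sa = 0$ and $sb = 0$. Thus $\langle a \rangle \cap \langle b \rangle = 0$.

Since $r'$ divides $a - b$, we have $G(a/b) \subseteq r'\MM$. Placing copies of $a$ in different orthogonal summands and using (c), we find arbitrarily many realisations of $\tp(a)$ whose pairwise differences satisfy $\theta$. They lie in $G(a/\emptyset)$, and by (a) they are pairwise incongruent modulo $r'\MM$. Proposition \ref{prop:criterion} now applies.
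\end{proof}

\begin{example}\label{ex:division-ring}
Consider the $\Q$-algebra generated by $i_n, j_n$ for $n < \omega$, where $i_n j_n = -j_n i_n$ and all other pairs of generators commute. It is a directed union of iterated skew polynomial rings, and hence an Ore domain. Let $D$ be its division ring of fractions, with the involution $\sigma$ that fixes the generators. Consider the $S$-linear equations
\[
u j_n - j_n u = 2 i_n j_n \qquad (n < \omega).
\]
Those with $n \leq m$ are solved by $u = i_0 + \ldots + i_m$. There is no common solution, because each element of $D$ commutes with almost all $j_n$. So $D$ is not algebraically compact over $S$.
\end{example}

\begin{repeated-theorem}[Theorem \ref{thm:standard}]
Let $\C$ be a standard class over any ring $R$, and let $T$ be $T_\C$ or $T_\C^\pure$. Then $T$ is simple unstable. Furthermore:
\begin{enumerate}
\item non-dividing coincides with linear independence iff $R$ is regular;
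\item all e.c.\ models of $T$ belong to $\C$ iff $R$ is algebraically compact as an $S$-module.
\end{enumerate}
The condition in (ii) holds for fields and for division rings of finite dimension over their centre, but not for all division rings.
\end{repeated-theorem}
\begin{proof}
The class $\C$ contains the non-zero form $H(\beta_0)$, where $\beta_0: R \times R \to R$ is given by $\beta_0(p,q) = p\sigma(q)$. So $T$ is simple unstable by Theorem \ref{thm:trichotomy}. Part (i) follows from Theorem \ref{thm:dividing} and Proposition \ref{prop:not-regular}.

For (ii), suppose first that $R$ is algebraically compact over $S$, and let $M$ be an e.c.\ model. Every finite part of the positive diagram of $M$ is realised in a member of $\C$. So there is a homomorphism $h$ from $M$ to an ultraproduct $N$ of members of $\C$, say along the ultrafilter $U$. Their forms induce a map $N \times N \to R^U$. The diagonal embedding $R \to R^U$ is pure over $S$, so it has an $S$-linear retraction. Composing with this retraction gives an $R$-valued form on the module $N$. The result $N'$ is in $\C$, because the identities that define $\C$ are $S$-linear. The retraction fixes $R$, so $h: M \to N'$ is still a homomorphism, and hence an immersion. Thus $M$ is isomorphic to a submodule of $N'$ with the restricted form, and $M \in \C$.

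Conversely, suppose that all e.c.\ models are in $\C$. Take a finitely solvable system of $S$-linear equations in unknowns $u_k$, and substitute $[x_k, y_k]$ for $u_k$. Each equation becomes an equation $E$ as in Lemma \ref{lem:equations}, by the identities $r[x,y]s = [rx, \sigma^{-1}(s)y]$ and, in the Hermitian case, $\sigma([x,y]) = [\eps y, x]$. Any finitely many values $[x_k,y_k]$ can be prescribed in a sum of copies of $H(\beta_0)$. So the set of all $E^\sharp$ is finitely satisfiable in $\C$, and it is realised in an e.c.\ model. That model is in $\C$, so its values $[x_k,y_k]$ solve the system in $R$.

Let $R$ be a division ring of finite dimension over its centre $Z$. Let $Z_0$ be the fixed field of $\sigma$ on $Z$ in the Hermitian case, and let $Z_0 = Z$ otherwise. Then $R$ has finite dimension over $Z_0$, and $S$ acts $Z_0$-linearly. So an $S$-linear system over $R$ amounts to a linear system over the field $Z_0$, which is solvable once it is finitely solvable. The last claim is Example \ref{ex:division-ring}.
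\end{proof}

\begin{remark}
The failure in (ii) cannot be repaired by enlarging the signature. Let $T'$ be a positive theory in a signature containing $\L$. If its e.c.\ models have their reducts in $\C$, and every member of $\C$ embeds in one of them, then the same compactness argument shows that $R$ is algebraically compact over $S$.
\end{remark}

\subsection{The category}
\begin{proposition}[Independent amalgamation]\label{prop:amalgamation}
Suppose that all duals are pure-injective, and let $A \leftarrow C \to B$ be a span in $\C_\pure$. Then the pushout $A \oplus_C B$ has a form in $\C$ that extends those of $A$ and $B$.
\end{proposition}
\begin{proof}
We first construct a pairing $\beta: A \times B \to R$ that agrees with the given forms on $A \times C$ and on $C \times B$. The form on $B$ gives a map $C \to B^*$. Extend it to $A$, obtaining a pairing $\beta_1: A \times B \to R$. On $A \times C$ the difference $\gamma = [\cdot,\cdot] - \beta_1$ vanishes on $C \times C$, so it is a pairing $A/C \times C \to R$. Let $X$ be $A/C$ with $r$ acting as $\sigma^2(r)$. Then $(y,x) \mapsto \sigma^{-1}(\gamma(x,y))$ is a pairing $C \times X \to R$, that is, a map $C \to X^*$. Extending it to $B$ and transposing back extends $\gamma$ to a pairing $\gamma': A/C \times B \to R$. Take $\beta = \beta_1 + \gamma'$.

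In the sesquilinear case construct $\beta': B \times A \to R$ in the same way. In the other cases put $\beta'(b,a) = \eps\sigma(\beta(a,b))$. The form
\[
[(a,b),(a',b')] = [a,a'] + [b,b'] + \beta(a,b') + \beta'(b,a')
\]
makes $A \oplus B$ a member of $\C$. It vanishes whenever one argument is $(c,-c)$ with $c \in C$, so it descends to the pushout.
\end{proof}

\begin{proposition}[$3$-amalgamation]\label{prop:three}
Suppose that all duals are pure-injective. Consider three purely independent squares in $\C_\pure$,
\[
D \to A, B \to V_1, \qquad D \to A, C \to V_2, \qquad D \to B, C \to V_3,
\]
which share the arrows out of $D$. Then they can be completed to a commuting cube with last vertex $W$, such that $D \to A, V_3 \to W$ is purely independent.
\end{proposition}
\begin{proof}
Define a form on $A \oplus B \oplus C$ by pairing any two of the summands as in the $V_i$ that contains both. It vanishes whenever one argument is $(d_1,d_2,d_3) \in D^3$ with $d_1 + d_2 + d_3 = 0$. So it descends to $U = A \oplus_D B \oplus_D C$, and $U \in \C$. The module $U_1 = A \oplus_D B$ is pure in $U$ by Fact \ref{fact:modules}(i), and pure in $V_1$ by independence. It inherits the same form from both. The same applies to $U_2 = A \oplus_D C$ and $U_3 = B \oplus_D C$. By Proposition \ref{prop:amalgamation} we can successively put forms on
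\[
W_1 = U \oplus_{U_1} V_1, \qquad W_2 = W_1 \oplus_{U_2} V_2, \qquad W = W_2 \oplus_{U_3} V_3.
\]
All the maps involved are pure. Finally, the map $A \oplus_D V_3 = U \oplus_{U_3} V_3 \to W$ is a pushout of $U \to W_2$, so it is pure.
\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:category}]
For a standard class $\C$ the following are equivalent:
\begin{enumerate}
\item $\C_\pure$ has the amalgamation property;
\item pure independence is a canonical simple unstable independence relation on $\C_\pure$;
\item $N^*$ is pure-injective for every module $N$.
\end{enumerate}
These hold over every division ring. Over a commutative ring $R$ they hold iff $R$ is algebraically compact. The category $\C_\emb$ has the amalgamation property iff $R$ is regular and (iii) holds, and then $\C_\emb = \C_\pure$. For commutative $R$ this happens iff $R$ is regular and self-injective.
\end{repeated-theorem}
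\begin{proof}
\underline{(ii) $\Rightarrow$ (i)} Existence says that every span can be completed to an independent square.

\underline{(i) $\Rightarrow$ (iii)} Let $A \subseteq B$ be pure, and let $g: A \to N^*$ correspond to the pairing $\beta$. Give $A$ and $B$ the zero form and amalgamate $B \leftarrow A \to H(\beta)$. In the amalgam, $b \mapsto [b,\cdot]|_N$ extends $g$ to $B$.

\underline{(iii) $\Rightarrow$ (ii)} The category $\C_\pure$ is closed under directed unions, and every subset $X$ of a module lies in a pure submodule of size at most $|X| + |R| + \aleph_0$. So $\C_\pure$ is an AECat, and forgetting the form preserves directed colimits. By Fact \ref{fact:aecats} only existence, $3$-amalgamation and base monotonicity remain to be checked. The first two are Propositions \ref{prop:amalgamation} and \ref{prop:three}. For the third, let $C \to A, D \to M$ be independent and factor $C \to D$ through $B$. We need $A'$ containing $A$ and $B$ such that $B \to A', D \to M$ is independent. Take $A' = A \oplus_C B$. It is pure in $A \oplus_C D$, hence in $M$, and we give it the restricted form. Then $A' \oplus_B D = A \oplus_C D$, as required.

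Uniqueness would say that any two independent squares on the same span can be amalgamated. This fails for the span $R \leftarrow 0 \to R$ with zero forms, since the two generators can be given product $0$ or product $1$. So the relation is not stable.

Over a division ring every module is injective, so (iii) holds. In general $R^* \cong R$, so (iii) implies that $R$ is algebraically compact. If $R$ is commutative then $N^* = \Hom(N',R)$, where $N'$ is a twist of $N$, and $\Hom(-,N^*) \cong \Hom(- \otimes N', R)$. So the converse follows from Fact \ref{fact:modules}(i).

Suppose that $\C_\emb$ has the amalgamation property. The proof of (i) $\Rightarrow$ (iii) then shows that all duals are injective. In particular $R$ is injective, and so is the left annihilator of any $r \in R$, which is isomorphic to $(R/R\sigma^{-1}(r))^*$. This annihilator is thus a summand of $R$. Its complement is injective and isomorphic to $Rr$, so $Rr$ is a summand of $R$. Hence $R$ is regular. Over a regular ring all embeddings are pure, so $\C_\emb = \C_\pure$ and pure-injectivity is injectivity. The remaining claims follow.
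\end{proof}

\section{Comparison to different approaches}\label{sec:comparison}
\subsection{Hilbert spaces}
Real Hilbert spaces are stable in continuous logic \cite[section 15]{BBHU08}, and linear independence fails $3$-amalgamation for them \cite[section 6.1]{Kam23}. They do not form an indefinite class, so in the signature $\L$ their theory has the strict order property by Theorem \ref{thm:trichotomy}. There is no conflict. The chains in Proposition \ref{prop:sop} have unbounded norm, and continuous logic only quantifies over bounded balls. Theorem \ref{thm:trichotomy} shows that this kind of definiteness is the only way in which a class closed under orthogonal sums can fail to be simple.

\subsection{The ring as a sort}
If the ring is a sort in full first-order logic then the theory of a lattice interprets arithmetic, and even over an algebraically closed field simplicity fails \cite{Gra99}. In our setting the complexity of the ring only affects the pp-definable subgroups, and these are harmless for simplicity.

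Two points are left open. When $R$ is not regular we have proved thickness, and with it extension and the independence theorem, only for $T_\C^\pure$. For $T_\C$ we have simplicity and the description of dividing. Also, we have not classified the division rings that satisfy the criterion in Theorem \ref{thm:standard}(ii).

\begin{question}
Let $\C$ be a standard class. Does non-dividing in $T_\C$ satisfy extension over every ring? Must a division ring that is algebraically compact as a bimodule over itself have finite dimension over its centre?
\end{question}

\end{document}
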